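\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\diam}{diam}

\title[A short proof for the fast Khintchine spectra]{A short proof of the formulas for the upper and lower fast Khintchine spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $[a_1(x),a_2(x),\dots]$ be the continued fraction of an irrational $x\in(0,1)$, and let $\psi$ be a positive function with $\psi(n)/n\to\infty$. The upper and lower fast Khintchine spectra are the Hausdorff dimensions of the sets where $\frac1{\psi(n)}\sum_{k=1}^n\log a_k(x)$ has upper limit $1$ and lower limit $1$, respectively. Liao and Rams computed them under an exponential growth assumption, which Fang, Shang and Wu later removed. We give a short proof of the general result, starting from the definition of Hausdorff dimension. One construction serves for both spectra, by means of the symmetry $\psi(n)\mapsto c^n/\psi(n)$.
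\end{abstract}

\maketitle

\section{Introduction}

Throughout, $x$ and $y$ denote irrational numbers in $(0,1)$. The Gauss transformation $T(x)=1/x-\lfloor 1/x\rfloor$ produces the partial quotients $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$ of the continued fraction
\[
x=\cfrac{1}{a_1(x)+\cfrac{1}{a_2(x)+\ddots}}\,,
\]
and every sequence of positive integers arises in this way from exactly one $x$. Put
\[
S_n(x):=\log a_1(x)+\cdots+\log a_n(x).
\]
By a theorem of Khintchine (see \cite{Kh}), $S_n(x)/n$ tends to $\log(2.6854\ldots)$ for Lebesgue almost every $x$. Fan, Liao, Wang and Wu \cite{FLWW} found the Hausdorff dimension, written $\dim_H$, of the level sets of this limit. In \cite{FLWW13} they treated faster growth: if $\psi$ is nondecreasing and $\psi(n)/n\to\infty$, then
\[
\dim_H\Big\{x:\lim_{n\to\infty}\frac{S_n(x)}{\psi(n)}=1\Big\}=\frac1{1+\beta},
\quad\text{where }\ \beta=\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)}.
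\]

Liao and Rams \cite{LR} introduced the larger sets
\[
\overline E(\psi)=\Big\{x:\limsup_{n\to\infty}\frac{S_n(x)}{\psi(n)}=1\Big\},\qquad
\underline E(\psi)=\Big\{x:\liminf_{n\to\infty}\frac{S_n(x)}{\psi(n)}=1\Big\},
\]
whose dimensions are the \emph{upper} and \emph{lower fast Khintchine spectra}. This note gives a new proof of the following theorem, in which $\psi$ need not be monotone and $1/\infty$ means $0$.

\begin{thm}[\cite{LR,FSW}]\label{main}
Let $\psi:\N\to(0,\infty)$ satisfy $\psi(n)/n\to\infty$, and define $b,B\in[1,\infty]$ by
\[
b=\liminf_{n\to\infty}\psi(n)^{1/n},\qquad B=\limsup_{n\to\infty}\psi(n)^{1/n}.
\]
Then
\[
\dim_H\overline E(\psi)=\frac1{1+b}\qquad\text{and}\qquad\dim_H\underline E(\psi)=\frac1{1+B}.
\]
\end{thm}

For integer-valued $\psi$ with $b,B\in(1,\infty]$, this is the main theorem of \cite{LR}. The general statement is due to Fang, Shang and Wu \cite{FSW}, who also simplified the lower bound for $\underline E(\psi)$. Fang, Moreira, Wang and Zhang \cite{FMWZ} extended it to Markov--R\'enyi maps.

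The proofs in \cite{LR} and \cite{FSW} rest on two imported dimension theorems. One is {\L}uczak's theorem \cite{Lu} on doubly exponential partial quotients. The other is the formula of \cite{FLWW,FLWW13} for Cantor sets with partial quotients in prescribed ranges. Both papers also make separate constructions for $\overline E(\psi)$ and $\underline E(\psi)$. The proof below uses neither theorem, and is simpler in three respects.
\begin{itemize}
\item The lower bounds come from an explicit H\"older map onto $[0,1]$. It is checked on pairs of points, so no mass distribution or gap criterion is needed.
\item The upper bounds come from one covering, whose cost is a geometric series. The same covering handles the values $1$ and $\infty$ of $b$ and $B$.
\item Only one auxiliary sequence is constructed. Applied to $\psi(n)$ it gives the lower spectrum, and applied to $c^n/\psi(n)$ it gives the upper one.
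\end{itemize}

Several ingredients are borrowed. Cantor sets like the one in Lemma~\ref{lower} appear in \cite{FWLT,FLWW}, and bounding a dimension through a H\"older image is a standard device \cite[Chapter 2]{Fa}. In Lemma~\ref{upper}, the idea of covering at the times when the growth jumps is {\L}uczak's \cite{Lu}; see also \cite[Section 9]{BGH} for a later covering proof of the complex analogue of his theorem. Summing over words by a power of the zeta function goes back to Good \cite{Go}, and is used for the exponent $1/2$ in \cite[Lemma 2.3]{FSW}. The majorant in Lemma~\ref{majorant} is that of \cite[Section 2.2]{FSW}, which modifies one from \cite{LR}; only its verification is shortened here. In the variable $t=c^n$ it is a least quasiconcave majorant, and our symmetry is the involution $f(t)\mapsto t/f(t)$ of quasiconcave functions known from interpolation theory \cite[Chapter 2]{BS}.

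\section{Preliminaries}

The complete quotients $r_n(x):=1/T^{n-1}(x)$ satisfy
\begin{equation}\label{complete}
r_n=a_n+\frac1{r_{n+1}},\qquad a_n<r_n<a_n+1.
\end{equation}
All the geometry we need is contained in one classical identity.

\begin{prop}
If $a_k(x)=a_k(y)$ for all $k<n$, then
\begin{equation}\label{distance}
|x-y|=\frac{|r_n(x)-r_n(y)|}{\prod_{k=1}^n r_k(x)r_k(y)}.
\end{equation}
\end{prop}

\begin{proof}
For $n=1$ this holds because $x=1/r_1(x)$ and $y=1/r_1(y)$. If $a_n(x)=a_n(y)$, then \eqref{complete} gives
\[
|r_n(x)-r_n(y)|=\frac{|r_{n+1}(x)-r_{n+1}(y)|}{r_{n+1}(x)r_{n+1}(y)},
\]
which is the induction step.
\end{proof}

Given $c>1$, call a function $f:\N\to(0,\infty)$ \emph{$c$-admissible} if
\[
f(n)\le f(n+1)\le c\,f(n)\qquad\text{for all }n\ge1.
\]
The first lemma supplies both lower bounds.

\begin{lem}\label{lower}
If $f$ is $c$-admissible, then
\[
\dim_H\{x: S_n(x)=f(n)+O(n)\}\ge\frac1{1+c}.
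\]
\end{lem}

\begin{proof}
Let $K=8^{1/(c-1)}$, so that $K>1$ and $8K=K^c$. With $f(0)=0$ and $M_0=1$, put
\[
m_n=\big\lceil Ke^{f(n)-f(n-1)}\big\rceil\ge2,\qquad M_n=m_1\cdots m_n.
\]
Then
\begin{equation}\label{size}
K^ne^{f(n)}\le M_n\le(2K)^ne^{f(n)}.
\end{equation}
For $n\ge2$ it follows that $4^nM_n\le K^{cn}e^{cf(n-1)}\le K^cM_{n-1}^c$. Hence there is a constant $C$ with
\begin{equation}\label{growth}
4^nM_n\le C\,M_{n-1}^c\qquad\text{for all }n\ge1.
\end{equation}
Consider the set
\[
F=\{x: m_n\le a_n(x)<2m_n\text{ for all }n\ge1\}.
\]
By \eqref{size}, its points satisfy $S_n(x)=f(n)+O(n)$. Define $h$ on $F$ by
\[
h(x)=\sum_{n\ge1}\frac{a_n(x)-m_n}{M_n}.
\]
The $n$th numerator ranges freely over $\{0,\dots,m_n-1\}$. So this is the general expansion in the mixed base $(m_n)$, and $h(F)=[0,1]$.

Take $x\ne y$ in $F$. Let $n$ be the first index at which their partial quotients differ, and let $j=|a_n(x)-a_n(y)|\ge1$. Since $\sum_{k\ge n}(m_k-1)/M_k=1/M_{n-1}$ for every $n$, we have both
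\[
|h(x)-h(y)|\le\frac1{M_{n-1}}\qquad\text{and}\qquad|h(x)-h(y)|\le\frac{j+1}{M_n}\le\frac{2j}{M_n}.
\]
On $F$ we have $2<r_k<2m_k$ for all $k$. Thus \eqref{complete} gives $|r_n(x)-r_n(y)|\ge j-\frac12\ge j/2$, and then \eqref{distance} gives
\[
|x-y|\ge\frac{j}{2\cdot4^nM_n^2}.
\]
Combining these estimates with \eqref{growth},
\[
|h(x)-h(y)|^{1+c}\le\frac{2j}{M_nM_{n-1}^c}\le\frac{2Cj}{4^nM_n^2}\le4C\,|x-y|.
\]
If countably many sets $U_i$ cover $F$, then the sets $h(U_i\cap F)$ cover $[0,1]$, so $\sum_i(4C\diam U_i)^{1/(1+c)}\ge1$. Therefore $\dim_HF\ge1/(1+c)$.
\end{proof}

The second lemma supplies both upper bounds.

\begin{lem}\label{upper}
Let $d>0$, $d\ne1$, and let $G_d$ be the set of $x$ for which $S_n(x)/\max(n,d^n)$ is unbounded. Then $\dim_HG_d\le1/(1+d)$.
\end{lem}

\begin{proof}
Fix $s>1/(1+d)$ and choose $K>0$ so large that
\[
\theta:=e^{-sK}\sum_{a\ge1}a^{-s(1+d)}<1.
\]
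Every $x\in G_d$ satisfies
\begin{equation}\label{jump}
S_{n+1}(x)\ge d\,S_n(x)+Kn
\end{equation}
for infinitely many $n$. Indeed, if \eqref{jump} fails for all $n\ge N$, then for $n>N$
\[
S_n(x)\le d^{\,n-N}S_N(x)+K\sum_{k=N}^{n-1}k\,d^{\,n-1-k},
\]
which is $O(n)$ when $d<1$ and $O(d^n)$ when $d>1$.

For a word $w=(w_1,\dots,w_n)\in\N^n$ with product $P=w_1\cdots w_n$, let $J_w$ be the set of $x$ whose expansion begins with $w$ and which satisfy \eqref{jump}. The latter condition says that $a_{n+1}(x)\ge e^{Kn}P^{d-1}$. So for $x,y\in J_w$, the identity \eqref{distance} at the index $n+1$ gives
\[
|x-y|\le\frac1{P^2}\left|\frac1{r_{n+1}(x)}-\frac1{r_{n+1}(y)}\right|\le e^{-Kn}P^{-(1+d)}.
\]
For every $N$, the sets $J_w$ with $w$ of length at least $N$ cover $G_d$, and
\[
\sum_{n\ge N}\sum_{w\in\N^n}(\diam J_w)^s
\le\sum_{n\ge N}e^{-sKn}\sum_{w\in\N^n}(w_1\cdots w_n)^{-s(1+d)}=\sum_{n\ge N}\theta^n.
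\]
This tends to $0$ as $N\to\infty$, so $\dim_HG_d\le s$.
\end{proof}

The last lemma produces the functions to which Lemma~\ref{lower} will be applied.

\begin{lem}\label{majorant}
Let $c>1$, and let $\phi:\N\to(0,\infty)$ be unbounded with $\phi(n)/c^n\to0$. Then there is a $c$-admissible function $g$ with
\[
\liminf_{n\to\infty}\frac{g(n)}{\phi(n)}=1.
\]
\end{lem}

\begin{proof}
Put
\[
g(n)=\max_{k\ge1}\ \phi(k)\min(1,c^{\,n-k}).
\]
The maximum exists because the terms are positive and tend to $0$ as $k\to\infty$. Each term is a $c$-admissible function of $n$, hence so is $g$. The term $k=n$ shows that $g\ge\phi$.

Given $n$, let $k$ attain the maximum. By admissibility,
\[
g(k)\min(1,c^{\,n-k})\le g(n)=\phi(k)\min(1,c^{\,n-k}),
\]
so $g(k)=\phi(k)$. Moreover $\phi(k)\ge g(n)\ge\phi(n)$. Since $n$ is arbitrary and $\phi$ is unbounded, $g(k)=\phi(k)$ for infinitely many $k$.
\end{proof}

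\section{Proofs}

We now prove the two formulas of Theorem~\ref{main}. Since $n/\psi(n)\to0$, the relation $S_n(x)=f(n)+O(n)$ forces $S_n(x)/\psi(n)$ and $f(n)/\psi(n)$ to have the same upper limit and the same lower limit.

\subsection{Dimension of $\overline E(\psi)$}

Upper bound: Let $0<d<b$, $d\ne1$. Then $\psi(n)/\max(n,d^n)\to\infty$. Each $x\in\overline E(\psi)$ has $S_n(x)\ge\psi(n)/2$ infinitely often, so $\overline E(\psi)\subset G_d$. Apply Lemma~\ref{upper} and let $d\uparrow b$.

\medskip
Lower bound: There is nothing to prove if $b=\infty$. Otherwise take $c>b$ and put $\phi(n)=c^n/\psi(n)$. This function is unbounded because $c>b$, and $\phi(n)/c^n=1/\psi(n)\to0$. Let $g$ be given by Lemma~\ref{majorant}, and put $f(n)=c^n/g(n)$. Then $f$ is $c$-admissible, since
\[
\frac{f(n+1)}{f(n)}=c\,\frac{g(n)}{g(n+1)}\in[1,c].
\]
Also $f/\psi=\phi/g$ has upper limit $1$. Hence $\overline E(\psi)$ contains every $x$ with $S_n(x)=f(n)+O(n)$, and Lemma~\ref{lower} gives $\dim_H\overline E(\psi)\ge1/(1+c)$. Let $c\downarrow b$.

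\subsection{Dimension of $\underline E(\psi)$}

Upper bound: Let $0<d<B$, $d\ne1$. Then $\psi(n)/d^n$ is unbounded, and so is $\psi(n)/\max(n,d^n)$, because $\psi(n)/n\to\infty$. Each $x\in\underline E(\psi)$ has $S_n(x)\ge\psi(n)/2$ for all large $n$, so $\underline E(\psi)\subset G_d$. Apply Lemma~\ref{upper} and let $d\uparrow B$.

\medskip
Lower bound: There is nothing to prove if $B=\infty$. Otherwise take $c>B$. Then $\psi$ is unbounded and $\psi(n)/c^n\to0$, so Lemma~\ref{majorant} gives a $c$-admissible $g$ such that $g/\psi$ has lower limit $1$. Hence $\underline E(\psi)$ contains every $x$ with $S_n(x)=g(n)+O(n)$, and Lemma~\ref{lower} gives $\dim_H\underline E(\psi)\ge1/(1+c)$. Letting $c\downarrow B$ completes the proof of Theorem~\ref{main}. \qed

\end{document}
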